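# A short existence proof for the critical Poincaré–Sobolev equation with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhakta, Ganguly, Gupta and Sahoo used Bahri's critical points at infinity to find a positive solution of $-\Delta_{\mathbb H}u-\lambda u=a(x)u^{(N+2)/(N-2)}$ on hyperbolic space, at a min-max level where the Palais–Smale condition fails. We give a short proof of a stronger theorem. We truncate the nonlinearity, and show with one Caccioppoli inequality and the Pohozaev identity that the resulting solutions stay below the truncation. The proof covers all $N\ge4$ and all $N(N-2)/4<\lambda<(N-1)^2/4$. It replaces flatness of $a$ by a one-sided bound on $\Delta_{\mathbb H}a$ at critical points.

## 1. Introduction

Throughout, $\mathbb H$ is hyperbolic space of dimension $N\ge4$,
$$p=\frac{2N}{N-2},\qquad \lambda=\frac{N(N-2)}4+\sigma,\qquad 0<\sigma<\frac14,$$
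and $a\in C^2(\mathbb H)$ is positive and tends to $1$ at infinity. We study
$$-\Delta_{\mathbb H}u-\lambda u=a\,u^{p-1},\qquad u>0,\qquad u\in H:=H^1(\mathbb H).\tag{P}$$
Integrals with no measure shown are taken with respect to hyperbolic volume. The formula $\|u\|^2=\int(|\nabla_{\mathbb H}u|^2-\lambda u^2)$ defines an equivalent norm on $H$, and $H\subset L^2\cap L^p$. The *energy* of $u$ is $I(u)=\frac12\|u\|^2-\frac1p\int a|u|^p$. For $u\ne0$ put
$$J(u)=\max_{t>0}I(tu)=\frac1N\|u\|^N\Big(\int a|u|^p\Big)^{\frac{2-N}2},\qquad m=\inf J>0 .$$

Let $S$ be the Euclidean Sobolev constant and $D=S^{N/2}/N$. The points at which a concentrating bubble has energy $c$ form the set
$$A_c=\{y\in\mathbb H:\ D\,a(y)^{(2-N)/2}=c\}.$$

### Known results

For $a\equiv1$, Mancini and Sandeep [13] proved that the solutions of (P) are exactly the translates $U_y$, centred at $y\in\mathbb H$, of one radial function. Their energy $D_\lambda$ satisfies $D_\lambda<D$. Palais–Smale sequences were described in [5] for $a\equiv1$ and in [4] for variable $a$. They can escape to infinity or concentrate.

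Bhakta, Ganguly, Gupta and Sahoo [3] consider a level of the following form. Let $Y=\{y:\operatorname{dist}(y,0)\ge r\}$ with $r\ge0$, and let $Y_0\subset Y$ be compact, for example the inner sphere or the empty set. Let $\Gamma$ consist of the continuous maps $\gamma:Y\to H\setminus\{0\}$ with $\gamma(y)=U_y$ near $Y_0$ and outside a compact set. Put
$$d=\inf_{\gamma\in\Gamma}\ \sup_Y J\circ\gamma .$$
Since $J$ is homogeneous of degree zero, the maps may be normalised to lie on the unit sphere or, as in [3], on the Nehari manifold.

Whenever we use $d$, we assume the usual mountain pass condition $J(U_y)<d$ on $Y_0$. In [3] this follows from $d>D_\lambda$, because $r$ is chosen there so that $J(U_y)\le D_\lambda$ on $Y$.

**Theorem A** ([3, Theorem 4.1]). *Let $N>6$ and $\sigma<1/(N+4)$. Assume*
$$D_\lambda<D(\max a)^{(2-N)/2}<2D_\lambda,\qquad D_\lambda<d<2D_\lambda,$$
*and $d=D\,a(y_0)^{(2-N)/2}$ with $a(y_0)\ne1$. Assume that for some $\theta\in(4,N)$ and every $y$ in a compact neighbourhood of $A_d$ we have $|a(x)-a(y)|=o(|x-y|^\theta)$ as $x\to y$. Then (P) has a solution.*

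The proof in [3] is the only one I know of. It follows Bahri [2] and Smets [16]. It uses the profile decomposition, coordinates near projected bubbles, Green's function expansions, Rey's coercivity inequality [14], and a deformation along a specially constructed flow.

### New results

Call $c$ a *min-max value* if for every $\eta>0$ there are a compact metric space $K$, a closed and possibly empty set $K_0\subset K$, and a continuous $\gamma:K\to H\setminus\{0\}$ such that:

- $J\circ\gamma<c+\eta$ on $K$, and $J\circ\gamma<c$ on $K_0$;
- $\max_KJ\circ\gamma'\ge c$ for every continuous $\gamma':K\to H\setminus\{0\}$ that equals $\gamma$ on $K_0$.

We replace flatness by the condition
$$\sigma a(y)+\frac{(N-2)(N-4)}{8(N-1)}\,\Delta_{\mathbb H}a(y)>0\quad\text{for all }y\in A_c\text{ with }\nabla a(y)=0.\tag{C}$$
It holds automatically if $N=4$, if $A_c$ contains no critical point of $a$, or if $a(x)-a(y)=o(|x-y|^2)$ at each $y\in A_c$.

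**Theorem 1.** *Let $c<2m$ be a min-max value that satisfies (C), with $c\notin\{D_\lambda,D\}$. Then (P) has a solution of energy $c$.*

**Corollary 2.** *Assume $D_\lambda\le D(\sup a)^{(2-N)/2}$, $D_\lambda<d<2D_\lambda$, $d\neq D$, and (C) for $c=d$. Then (P) has a solution.*

Corollary 2 contains Theorem A: the condition $a(y_0)\ne1$ means $d\ne D$, and flatness implies (C). It also removes the restrictions $N>6$ and $\sigma<1/(N+4)$. Read literally, the hypotheses in [3] are inconsistent. Our proof makes no use of this. Section 6 explains the problem and shows that the natural repair, which Corollary 2 also covers, is not vacuous.

### Tools and credit

We use no result of [3], and none of the tools just listed for its proof. Apart from textbook elliptic theory and the theorem of Mancini and Sandeep, the proofs of Theorem 1 and Corollary 2 use two standard facts.

**(F1)** (Caffarelli–Gidas–Spruck [7].) Let $\alpha>0$. A positive $C^2$ solution of $-\Delta V=\alpha V^{p-1}$ on $\mathbb R^N$ with $V(0)=\max V=1$ is
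$$V(z)=\Big(1+\frac{\alpha|z|^2}{N(N-2)}\Big)^{-\frac{N-2}2}.$$
This function is a Sobolev extremal, so $\frac\alpha N\int V^p\,dz=D\alpha^{(2-N)/2}$.

**(F2)** (Nehari reduction [17] and the min-max principle [11].) Let $\Phi\in C^1(H)$ and let $\Sigma$ be the unit sphere of $H$. Suppose that for each $w\in\Sigma$ the derivative $\frac d{dt}\Phi(tw)$ is positive on some interval $(0,t_w)$ and negative on $(t_w,\infty)$. Suppose that $t_w$ is bounded away from zero, and is bounded on compact sets. Then $\Psi(w)=\max_{t>0}\Phi(tw)$ is $C^1$ on $\Sigma$. Let $c'=\inf\max_K\Psi\circ\gamma'$, taken over the continuous $\gamma':K\to\Sigma$ that agree on $K_0$ with a given continuous $\gamma:K\to\Sigma$. If $\Psi\circ\gamma<c'$ on $K_0$, then $\Phi$ has a Palais–Smale sequence at level $c'$.

Excluding blow-up of subcritical approximations by the Pohozaev identity is a classical strategy; see [15, 8], and [10] for radial solutions on $\mathbb H$. The absorption in Lemma 3 is in the spirit of Brezis and Kato [6], and Lemma 4 is a concentration-compactness argument in the style of Lions. Estimate (11) is a form of the $L^2$-concentration used by Djadli and Druet [9]. The expression in (C) is the one from Aubin's test function computation [1].

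The simplification has two sources. We truncate rather than lower the exponent, which fixes both the scale and the energy of a possible bubble. And below the level $2m$, the single inequality (4) controls everything outside that bubble, so no pointwise decay estimates or linearised operators are needed.

## 2. The truncation and the basic inequality

We use the ball model $\mathbb H=\{|x|<2\}$ with metric $\omega^2dx^2$, where $\omega=(1-|x|^2/4)^{-1}$. Thus $\omega(0)=1$. The symbols $\nabla$ and $\Delta$ without subscript are Euclidean.

Let $\mathcal A$ consist of the constant $1$ and the functions $a\circ T$, where $T$ is an isometry. Every sequence in $\mathcal A$ has a subsequence that converges either locally uniformly to $1$, or in $C^2_{\rm loc}$ to some $a\circ T$. By the definition of $m$ and passage to the limit,
$$(Nm)^{2/N}\Big(\int b|w|^p\Big)^{2/p}\le\|w\|^2\qquad(b\in\mathcal A,\ w\in H).\tag{1}$$

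Fix $q\in(2,p)$. For $M>0$ define
$$g_M(t)=\min\{|t|^{p-2},M^{p-q}|t|^{q-2}\},\qquad F_M(t)=\int_0^ts\,g_M(s)\,ds,\qquad e_M=\tfrac12t^2g_M-F_M .$$
For $0<t\ne M$ we have $(q-2)g_M\le tg_M'\le(p-2)g_M$, and the second inequality is strict for $t>M$. Integration gives
$$qF_M\le t^2g_M\le pF_M,\qquad\text{with }t^2g_M<pF_M\text{ for }|t|>M.\tag{2}$$
In particular $F_M$, $t^2g_M$ and $e_M$ are comparable, with constants independent of $M$. Also $e_M'=\frac12t^2g_M'\ge\frac12g_M^{(N-2)/2}g_M'$ for $0<t\neq M$, so
$$g_M^{N/2}\le Ne_M.\tag{3}$$

For $b\in\mathcal A$ let $I_{b,M}(u)=\frac12\|u\|^2-\int bF_M(u)$. To a triple $(b,M,u)$ we attach a potential and a measure,
$$W=b\,g_M(u),\qquad \mu(\Omega)=\int_\Omega b\,e_M(u).$$
For sequences of triples we write $W_n$ and $\mu_n$. Note that
$$\mu(\mathbb H)=I_{b,M}(u)-\tfrac12I_{b,M}'(u)u.$$
Critical points of $I_{b,M}$ solve $-\Delta_{\mathbb H}u-\lambda u=Wu$, and they are $C^2$ by subcritical regularity.

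Hölder's inequality with weight $b$, together with (3) and (1), gives the basic inequality
$$\int_\Omega Ww^2\le\Big(\frac{\mu(\Omega)}m\Big)^{2/N}\|w\|^2\qquad(w\in H,\ \Omega\text{ measurable}).\tag{4}$$

**Lemma 3.** *Let $u$ be a critical point of $I_{b,M}$. Let $\phi$ be a bounded Lipschitz function with $\mu(\{\phi\ne0\})\le\tau m$, where $\tau<1$. Then*
$$\|\phi u\|^2+\int\phi^2\,d\mu\le C_\tau\int|\nabla_{\mathbb H}\phi|^2u^2 .$$

*Proof.* Testing the equation with $\phi^2u$ gives
$$\|\phi u\|^2=\int W\phi^2u^2+\int|\nabla_{\mathbb H}\phi|^2u^2.$$
By (4), $\int\phi^2d\mu\le\int W\phi^2u^2\le\tau^{2/N}\|\phi u\|^2$. ∎

## 3. Compactness for a fixed truncation

**Lemma 4.** *Fix $M$ and $0<c<2m$. Suppose that $b_n\in\mathcal A$, $I_{b_n,M}(u_n)\to c$ and $I'_{b_n,M}(u_n)\to0$. Then, up to a subsequence, isometries and a sign, $u_n$ converges in $H$ to a positive critical point $u$ of some $I_{b,M}$, with $b\in\mathcal A$ and $I_{b,M}(u)=c$.*

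*Proof.* By (2), $I_{b,M}(u)-\frac1qI_{b,M}'(u)u\ge(\frac12-\frac1q)\|u\|^2$. So $(u_n)$ is bounded and $\mu_n(\mathbb H)\to c$. Cover $\mathbb H$ by unit geodesic balls $B_j$ with bounded overlap. The Sobolev inequality on each ball gives
$$\mu_n(\mathbb H)\le C\int|u_n|^q\le C\|u_n\|^2\sup_j\|u_n\|_{L^q(B_j)}^{q-2}.$$
After composing $u_n$ and $b_n$ with isometries, we may therefore assume that $u_n\to u\ne0$ weakly in $H$, in $L^q_{\rm loc}$ and almost everywhere. We may also assume that $b_n\to b\in\mathcal A$ locally uniformly. The potentials $W_n$ are bounded in $L^{N/2}$ and converge almost everywhere. Hence $W_nu_n\rightharpoonup Wu$ in $L^{p'}$, and $u$ is a critical point of $I_{b,M}$.

Test the equation with $u^\pm$ and use (4). This shows that each of the sets $\{u>0\}$ and $\{u<0\}$ is empty or has $\mu$-measure at least $m$. By Fatou's lemma, $\mu(\mathbb H)\le c<2m$. So $u$ has one sign, say $u\ge0$, and $\mu(\mathbb H)\ge m$. The strong maximum principle gives $u>0$.

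Choose a geodesic ball $\Omega$ with $\mu(\Omega)>c-m$. Then $\mu_n(\mathbb H\setminus\Omega)\le\tau m$ for some $\tau<1$ and all large $n$. Put $w_n=u_n-u$. Since $w_n\rightharpoonup0$ in $H$ and $W_nw_n\rightharpoonup0$ in $L^{p'}$,
$$\|w_n\|^2=\int W_nu_nw_n+o(1)=\int W_nw_n^2+o(1).$$
The last integral over $\Omega$ tends to zero, because $W_n\le C|u_n|^{q-2}$ and $w_n\to0$ in $L^q(\Omega)$. By (4), the rest is at most $\tau^{2/N}\|w_n\|^2$. Thus $w_n\to0$ in $H$, and $I_{b,M}(u)=c$ by dominated convergence. ∎

## 4. Solutions stay below the truncation

We use the Pohozaev identity in the following form. If $v\in C^2$ solves $-\Delta v=\partial_vG(x,v)$, and $X=x-\xi$ with $\xi\in\mathbb R^N$ fixed, then direct differentiation gives
$$NG-\tfrac{N-2}2v\,\partial_vG+X\cdot\nabla_xG=\operatorname{div}Z,\tag{5}$$
where
$$Z=\big(X\cdot\nabla v+\tfrac{N-2}2v\big)\nabla v+\big(G-\tfrac12|\nabla v|^2\big)X .$$

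**Proposition 5.** *Let $c<2m$ satisfy (C), with $c\ne D$. Let $M_n\to\infty$ and $b_n\in\mathcal A$, and let $u_n$ be positive critical points of $I_{b_n,M_n}$ with $I_{b_n,M_n}(u_n)\to c$. Then $\sup u_n<M_n$ for all large $n$.*

*Proof.* Suppose not. We pass to subsequences freely. After applying isometries, $u_n(0)\ge M_n-1$ and $b_n\to b\in\mathcal A$. Put $\alpha=b(0)$. We have $\mu_n(\mathbb H)\to c$, and $\|u_n\|^2=\int W_nu_n^2\le C\mu_n(\mathbb H)$ is bounded.

**Step 1. One bubble carries all the energy.** Put
$$\varepsilon_n=M_n^{-2/(N-2)},\qquad V_n(z)=u_n(\varepsilon_nz)/M_n.$$
Let $\Delta_n$ be the Laplacian of the metric $\omega(\varepsilon_nz)^2dz^2$. Then
$$-\Delta_nV_n=\lambda\varepsilon_n^2V_n+b_n(\varepsilon_nz)\,g_1(V_n)V_n .$$
This scaling preserves the Dirichlet integral and the $L^p$ norm, and the nonlinearity is now fixed and subcritical. By elliptic regularity, $V_n\to V$ in $C^1_{\rm loc}(\mathbb R^N)$, where
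$$-\Delta V=\alpha g_1(V)V,\qquad V>0,\qquad V(0)\ge1,\qquad V\in L^p,\qquad\nabla V\in L^2 .$$

Apply (5) to $V$ with $\xi=0$. By Hardy's inequality $|Z|/|z|$ is integrable, so integration against expanding cutoffs gives
$$\int\big(pF_1(V)-V^2g_1(V)\big)\,dz=0.$$
By (2), $V\le1$. Hence $V$ is the function in (F1), and
$$\lim_{R\to\infty}\lim_{n\to\infty}\mu_n(\{|x|\le R\varepsilon_n\})=D\alpha^{(2-N)/2}.$$

Testing (1) with functions concentrating at $0$ gives $(Nm)^{2/N}\alpha^{2/p}\le S$, that is, $D\alpha^{(2-N)/2}\ge m$. Since $c<2m$, there are $R_0$ and $\tau<1$ such that
$$\mu_n(\{|x|>R_0\varepsilon_n\})\le\tau m\quad\text{for large }n.\tag{6}$$
So Lemma 3 applies, with a uniform constant, to every $\phi$ that vanishes on $\{|x|\le R_0\varepsilon_n\}$.

For $R\ge R_0$, let $\phi$ rise linearly from $0$ to $1$ across $R\varepsilon_n\le|x|\le2R\varepsilon_n$. Lemma 3 gives
$$\limsup_n\mu_n(\{|x|>2R\varepsilon_n\})\le\frac C{R^2}\int_{R<|z|<2R}V^2\,dz=O(R^{2-N}).\tag{7}$$
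Therefore $c=D\alpha^{(2-N)/2}$. Since $c\ne D$, we have $\alpha\ne1$. It follows that $b=a\circ T$, that $b_n\to b$ in $C^2_{\rm loc}$, and that $y:=T(0)\in A_c$.

**Step 2. The $L^2$ mass controls the tails.** Let $B=\{|x|<1\}$. Define
$$\rho_n=\int_Bu_n^2,\qquad\nu_n(\Omega)=\int_{\Omega\cap B}F_{M_n}(u_n).$$
The numbers $\rho_n$ are bounded. By Step 1, $\nu_n$ converges to a positive multiple of the Dirac mass at $0$. By Fatou's lemma we may assume
$$\frac{\varepsilon_n^2}{\rho_n}\to\kappa,\qquad0\le\kappa\le\Big(\int V^2dz\Big)^{-1}.\tag{8}$$
For $N=4$ this integral is infinite and $\kappa=0$.

Apply Lemma 3 to $\phi_n=(\min\{|x|,1\}-R_0\varepsilon_n)_+$. This gives
$$\|\phi_nu_n\|^2\le C\rho_n.\tag{9}$$
We have $|x|\le2\phi_n$ on $\{2R_0\varepsilon_n<|x|<1\}$. So for $R\ge2R_0$, (4) and (9) give
$$\int_{|x|>R\varepsilon_n}|x|^2\,d\nu_n\le C\int_{|x|>R\varepsilon_n}W_n(\phi_nu_n)^2\le C\mu_n(\{|x|>R\varepsilon_n\})^{2/N}\rho_n.\tag{10}$$

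We claim also that, for each fixed $r\in(0,1)$,
$$\int_{|x|>r}\big(|\nabla_{\mathbb H}u_n|^2+u_n^2+F_{M_n}(u_n)\big)=o(\rho_n).\tag{11}$$
By (9), the functions $w_n=u_n/\sqrt{\rho_n}$ are bounded in $L^2(\mathbb H)$ and in every $H^1(\{|x|>r\})$. Let $w$ be their weak limit. By (3) and (7), $W_n\to0$ in $L^{N/2}(\{|x|>r\})$. So the distribution $(-\Delta_{\mathbb H}-\lambda)w$ is supported at $0$. It lies in $H^{-2}(\mathbb R^N)$, because $w\in L^2$. Its Fourier transform is thus a polynomial $P$ with $P(\zeta)/(1+|\zeta|^2)\in L^2(\mathbb R^N)$. Since $N\ge4$, this forces $P=0$.

Hence $w$ is smooth, belongs to $H$, and solves $-\Delta_{\mathbb H}w=\lambda w$. So $\|w\|=0$. By Rellich's theorem, $w_n\to0$ in $L^2(\{r/2<|x|<r\})$. Lemma 3, with $\phi$ rising from $0$ to $1$ across this annulus, proves (11).

**Step 3. The Pohozaev identity.** The function $v=\omega^{(N-2)/2}u_n$ solves $-\Delta v=\partial_vG(x,v)$, where
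$$G(x,v)=\omega^N\Big(\frac\sigma2u^2+b_nF_{M_n}(u)\Big),\qquad u=\omega^{-(N-2)/2}v.$$
Since $\nabla\log\omega=\omega x/2$, the left side of (5) equals $\omega^N$ times
$$\Big(1+\frac\omega2\,x\cdot X\Big)\Big(\sigma u_n^2+\frac{N-2}2\,b_n\big[pF_{M_n}(u_n)-u_n^2g_{M_n}(u_n)\big]\Big)+F_{M_n}(u_n)\,X\cdot\nabla b_n .$$
The square bracket is nonnegative by (2). On $B$ the first factor is at least $1-|\xi|^2$, because $x\cdot X\ge-|\xi|^2/4$ and $\omega\le4/3$.

Integrate (5) against a cutoff in $C_c^\infty(B)$ that equals $1$ on $\{|x|\le1/2\}$. By (11), all contributions from $\{|x|>1/2\}$ are $o(\rho_n)$. Hence, uniformly for $|\xi|\le1$,
$$(1-|\xi|^2)\,\sigma\rho_n+\int(x-\xi)\cdot\nabla b_n\,d\nu_n\le o(\rho_n).\tag{12}$$
Letting $n\to\infty$ with $\xi$ fixed gives $\xi\cdot\nabla b(0)\ge0$ for all $|\xi|\le1$. So $\nabla b(0)=0$, and (C) applies at $y$.

**Step 4. The contradiction.** To compute the moments of $\nu_n$, split the integrals at $|x|=R\varepsilon_n$. Inside, use $V_n\to V$, (8) and the radial symmetry of $V$. Outside, use (10) and (7), with the Cauchy–Schwarz inequality for the first moment. Letting $n\to\infty$ and then $R\to\infty$ gives
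$$\frac1{\sqrt{\rho_n}}\int x\,d\nu_n\to0,\qquad\frac1{\rho_n}\int x_ix_j\,d\nu_n\to\frac{\kappa\,\delta_{ij}}{Np}\int|z|^2V^p\,dz.\tag{13}$$

In (12), take for $\xi$ the barycentre $\xi_n$ of $\nu_n$. By (13), $\xi_n=o(\sqrt{\rho_n})$. This choice allows us to subtract the constant $\nabla b_n(0)$:
$$\int(x-\xi_n)\cdot\nabla b_n\,d\nu_n=\int(x-\xi_n)\cdot\big(\nabla b_n(x)-\nabla b_n(0)\big)\,d\nu_n=\int x\cdot\nabla^2b(0)\,x\,d\nu_n+o(\rho_n).$$
For the last equality, the term containing $\xi_n$ is $O(|\xi_n|\sqrt{\rho_n})$. The Taylor remainder is $o(\rho_n)$ by (11), (13) and the $C^2$ convergence of $b_n$.

Dividing (12) by $\rho_n$, we obtain
$$\sigma+\frac{\kappa\,\Delta b(0)}{Np}\int|z|^2V^p\,dz\le0,\qquad\text{where }\Delta b(0)=\Delta_{\mathbb H}a(y).\tag{14}$$
This is impossible if $N=4$ or if $\Delta_{\mathbb H}a(y)\ge0$. That already settles the flat case of Theorem A.

In the remaining case, (14) stays true when $\kappa$ is replaced by its upper bound in (8). With $\mathrm B$ denoting the beta function,
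$$\frac{\int|z|^2V^p\,dz}{Np\int V^2\,dz}=\frac{N-2}{p\,\alpha}\cdot\frac{\mathrm B(\frac N2+1,\frac N2-1)}{\mathrm B(\frac N2,\frac N2-2)}=\frac{(N-2)(N-4)}{8(N-1)\,\alpha}.$$
Since $\alpha=a(y)$, (14) contradicts (C). ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** For $w\in\Sigma$,
$$\frac d{dt}I_{a,M}(tw)=t\Big(1-\int a\,g_M(tw)\,w^2\Big).$$
The integral is continuous in $(t,w)$, increases strictly from $0$ to $\infty$ with $t$, and is at most $Ct^{p-2}$. So (F2) applies to $I_{a,M}$. Write $J_M(w)=\max_{t>0}I_{a,M}(tw)$.

As $M\to\infty$, $I_{a,M}(tw)$ decreases to $I(tw)$. For fixed $w$, the maximising $t$ stays bounded. By Dini's theorem, $J_M$ decreases to $J$ pointwise, and hence uniformly on compact subsets of $\Sigma$.

Take $K,K_0,\gamma$ from the definition of a min-max value, with $\eta=1/n$ and $\gamma$ normalised to lie in $\Sigma$. Choose $M_n\ge n$ so large that $J_{M_n}\circ\gamma<c+1/n$ on $K$ and $J_{M_n}\circ\gamma<c$ on $K_0$. Since $J_{M_n}\ge J$, the level $c_n$ given by (F2) lies in $[c,c+1/n)$.

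For large $n$, (F2) and Lemma 4 give $b_n\in\mathcal A$ and a positive critical point $u_n$ of $I_{b_n,M_n}$ at level $c_n$. By Proposition 5, $L_n:=\sup u_n<M_n$ for large $n$. So $u_n$ solves the untruncated equation with coefficient $b_n$.

Thus $u_n$ is a critical point of $I_{b_n,L}$ at level $c_n$ for every $L\ge L_n$. If $L_n\to\infty$ along a subsequence, Proposition 5 with $L_n$ in place of $M_n$ would give $L_n<L_n$. So $L_n\le L$ for a fixed $L$.

Lemma 4 with $M=L$ now gives a positive solution $u\le L$ of the untruncated equation, with a coefficient $b\in\mathcal A$ and energy $c$. If $b\equiv1$, the theorem of Mancini and Sandeep gives $c=D_\lambda$, which is excluded. So $b=a\circ T$, and $u\circ T^{-1}$ solves (P). ∎

**Proof of Corollary 2.** Suppose first that $m<D_\lambda$. Then $m\notin\{D_\lambda,D\}$ and $A_m=\emptyset$. Also $m$ is a min-max value, with $K$ a point and $K_0=\emptyset$. Apply Theorem 1 with $c=m$.

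Now suppose that $m\ge D_\lambda$. Then $d<2m$, and it suffices to check that $d$ is a min-max value. Given $\eta>0$, choose $\gamma\in\Gamma$ with $\sup J\circ\gamma<d+\eta$. By dominated convergence, $J(U_y)\to D_\lambda$ as $y\to\infty$. Choose $R>r$ so large that $Y_0\subset\{\operatorname{dist}(y,0)<R\}$ and
$$\gamma(y)=U_y,\qquad J(U_y)\le\tfrac12(D_\lambda+d)\qquad\text{whenever }\operatorname{dist}(y,0)\ge R.$$

Let $K=\{y\in Y:\operatorname{dist}(y,0)\le R\}$. Let $K_0$ be the union of the sphere of radius $R$ and a small closed neighbourhood of $Y_0$ in $Y$ on which $\gamma(y)=U_y$ and $J(U_y)<d$. Any $\gamma'$ that agrees with $\gamma$ on $K_0$ extends by $U_y$ to a member of $\Gamma$. Hence $\max_KJ\circ\gamma'\ge d$. Apply Theorem 1 with $c=d$. ∎

## 6. A comment on the hypotheses

This section is not needed for the proofs above.

As printed in [3], the setting of Theorem A is inconsistent in two ways.

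- Flatness on a *neighbourhood* of $A_d$ makes $a$ locally constant near $A_d$. Then $A_d$ is open, closed and nonempty, so $a\equiv a(y_0)\ne1$. This contradicts $a\to1$.
- If $J(U_y)\le D_\lambda$ on all of $Y$, the map $y\mapsto U_y$ shows that $d\le D_\lambda$.

The natural repair is to require flatness only on $A_d$, and to require only that $J(U_y)<d$ on $Y_0$. Corollary 2 covers this version. The following example shows that it is not vacuous.

Take $Y=\mathbb H$ and $Y_0=\emptyset$. Fix $\ell\in(0,1)$ with $\ell^{(2-N)/2}<2$. Let $h$ be smooth, equal to $0$ on $(-\infty,0]$, equal to $1$ on $[1,\infty)$, and strictly increasing in between. For $s\in[\ell,1]$ put
$$a_s(x)=\ell+(s-\ell)\,h(t-1)+(1-s)\,h(t-2),\qquad t=\operatorname{dist}(x,0).$$
Then $\ell\le a_s\le a_1\le1$ and $\max a_s=1$. The level $d(s)$ of $a_s$ is continuous in $s$. The map $y\mapsto U_y$ gives $d(s)\le\ell^{(2-N)/2}D_\lambda$.

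For a lower bound, let $D'$ be the infimum of
$$\frac1N\Big(\int|\nabla v|^2dx\Big)^{N/2}\Big(\int a_1|v|^pdx\Big)^{(2-N)/2}$$
over nonzero $v\in H_0^1(\{|x|<2\})$ with $\int x|v|^pdx=0$. Clearly $D'\ge D$. If equality held, a normalised minimising sequence would also be minimising for $S$. By Lions' theorem [12], such a sequence on a bounded domain has a subsequence that concentrates at one point. The constraint forces this point to be $0$, where $a_1=\ell<1$, a contradiction. So $D'>D$, and $D'$ does not depend on $\sigma$.

For $v=\omega^{(N-2)/2}u$, the Poincaré inequality gives $\|u\|^2\ge(1-4\sigma)\int|\nabla v|^2dx$. For $\gamma\in\Gamma$, the barycentre map
$$y\mapsto\int x|\gamma(y)|^p\Big/\int|\gamma(y)|^p$$
extends continuously to $\{|y|=2\}$ as the identity. It therefore has a zero, by Brouwer's theorem. Hence $d(s)\ge(1-4\sigma)^{N/2}D'$. For small $\sigma$ and all $s$ we conclude that
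$$D_\lambda<D<d(s)\le\ell^{(2-N)/2}D_\lambda<2D_\lambda .$$

The function $d(s)-Ds^{(2-N)/2}$ is negative at $s=\ell$ and positive at $s=1$, so it vanishes at some $s\in(\ell,1)$. For $a=a_s$, the set $A_d$ is the geodesic sphere of radius $2$. There $a=s\ne1$, and all derivatives of $a$ vanish. So all the repaired hypotheses hold.
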